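\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=1mm,label=\textit{(\alph*)}}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\Bin}{Bin}

\title{Partial reflections and the reconstruction of arbitrary point sets from random distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points in $\RR^d$, with no assumption on their position, and reveal each pairwise distance independently with probability $\rho$. A subset of the points is reconstructible if the revealed distances determine it up to congruence. Gir\~ao, Illingworth, Michel, Powierski and Scott asked how large $\rho$ must be for a reconstructible subset of linear size to exist when $d\geq 2$.

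We show that the threshold is $1/n$, for every fixed $d$ and every point set. More precisely, all but $O(1/\rho)$ of the points can be reconstructed, which is best possible. The main step is deterministic: in any framework of any graph $G$, some induced subframework is globally rigid and omits only $O(h)$ vertices, where $h$ is the largest size of two equally large disjoint vertex sets with no edge between them. A single partial reflection shows that this is tight for every $G$.

We also find the sharp threshold for reconstructing all of the points. It is $(\log m)/m$, where $m\to\infty$ is the least positive number of points outside a hyperplane. In the random graph process, the framework becomes globally rigid at the very moment when no vertex can be moved by a partial reflection.
\end{abstract}

\section{Introduction}\label{section:introduction}

A basic problem of distance geometry is to decide how many of the distances in a finite point set have to be measured before the others are determined. The measurements are described by a \emph{framework} $(G,p)$, which consists of a graph $G=(V,E)$ on $n$ vertices and a \emph{configuration} $p:V\to\RR^d$. A set $U\subseteq V$ is \emph{reconstructible} if all frameworks $(G,q)$ in $\RR^d$ with the edge lengths of $(G,p)$ have the same distances within $U$. The framework is \emph{globally rigid} if $V$ is reconstructible. We are interested in the case when $p$ is arbitrary and $G$ is the binomial random graph $G(n,\rho)$.

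Two special cases are well understood. The first is that of generic configurations, whose coordinates are algebraically independent. Here Lew, Nevo, Peled and Raz \cite{LNPR} showed that the random graph process becomes globally rigid as soon as its minimum degree is $d+1$. The second is that of distinct points on a line, first studied by Benjamini and Tzalik \cite{BT}. Gir\~ao, Illingworth, Michel, Powierski and Scott \cite{GIMPS} proved that on the line $(\log n)/n$ is the sharp threshold for global rigidity, and that $1/n$ is the threshold for a reconstructible set of linear size. Portier \cite{Portier} showed that the latter threshold is sharp as well. Montgomery, Nenadov, Portier and Szab\'o \cite{MNPS} proved that once the minimum degree of the process is two, it is globally rigid in all injective configurations on the line simultaneously.

Arbitrary configurations in dimension $d\geq2$ behave differently. If all but two of the points lie in a hyperplane, then the distance between these two is not determined unless it is measured, because either of them can be reflected in the hyperplane. In view of this example, the following question was raised in \cite{GIMPS}.

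\medskip
\noindent{\it Given $n$ points in $\RR^d$, for which $\rho$ does $G(n,\rho)$ yield a reconstructible set of linear size?}
\medskip

\noindent The best answer known to us is due to Barnes, Petr, Portier, Randall Shaw and Sergeev \cite{BPPRS}. They used graph bootstrap percolation to reconstruct $n-o(n)$ points when $\rho\geq n^{-2/(d+4)}$, and in fact for a slightly smaller power of $n$. This leaves a polynomial gap to the obvious lower bound $1/n$.

We close this gap. Our description of equivalent frameworks in Theorem \ref{theorem:hitting} follows an idea of Garamv\"olgyi and Jord\'an \cite{GJ}. The example above is an instance of a \emph{partial reflection} \cite{Hendrickson}: if the neighbors of a vertex set lie in a hyperplane, then the set can be reflected in that hyperplane without changing any edge length. The idea of \cite{GJ} is that for large families of graphs partial reflections account for all of the ambiguity in a framework, so that questions about uniqueness turn into questions about separators, and that the resulting description can be propagated by gluing. The results of \cite{GJ} concern generic frameworks, in which the separators that matter have $d$ vertices. In an arbitrary framework a separator of any size may lie in a hyperplane, and we cannot apply those results. We show that the principle survives nonetheless: up to a constant factor for every graph, and exactly for random graphs near the threshold of global rigidity.

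The first statement is the content of Section \ref{section:holes}. Let $h(G)$ be the largest $s$ for which $G$ has two disjoint sets of $s$ vertices with no edge between them. If we place all other vertices in a hyperplane, then one partial reflection shows that every reconstructible set omits at least $h(G)$ vertices. We prove that no configuration is much worse: every framework of $G$ in $\RR^d$ has a globally rigid induced subframework that omits $O_d(h(G))$ vertices (Theorem \ref{theorem:deterministic}). In place of genericity we use a lemma on the nonzero entries of a matrix of bounded rank. The absence of two large nonadjacent sets is also the main hypothesis in the one-dimensional argument of \cite{MNPS}.

In Section \ref{section:random} we turn to random graphs. We show that for every configuration all but $O_d(1/\rho)$ vertices can be reconstructed, and that this order is optimal (Theorem \ref{theorem:almostall}). Hence the threshold in the question above is $1/n$, and $n-o(n)$ points can be reconstructed if and only if $n\rho\to\infty$ (Corollary \ref{corollary:threshold}). The latter remains true if the configuration is chosen by an adversary who has seen the graph (Corollary \ref{corollary:uniform}).

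We then determine when all of the points can be reconstructed. Let $m$ be the least positive number of points outside a hyperplane, and suppose that $m\to\infty$. We prove that from time $0.9(\log m)/m$ on, every framework with the given edge lengths arises from partial reflections of single vertices. Consequently, the random graph process becomes globally rigid exactly when every point enters the affine hull of its neighbors, and this happens at time $(1+o(1))(\log m)/m$ (Theorem \ref{theorem:hitting}). Finally, we show that once the minimum degree is $d+1$, the process is globally rigid in all general position configurations simultaneously (Theorem \ref{theorem:generalposition}). This is a common generalization of the theorems of \cite{LNPR} and \cite{MNPS} quoted above. Section \ref{section:concluding} contains some open questions.

\section{Preliminaries}\label{section:preliminaries}

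Throughout the paper $d\geq1$ is fixed, implied constants may depend on $d$, and logarithms are natural. For a graph $G=(V,E)$ and $X\subseteq V$, we write $G[X]$ for the induced subgraph and $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$.

\subsection{Frameworks and partial reflections}

Configurations need not be injective, and need not affinely span $\RR^d$. Two frameworks $(G,p)$ and $(G,q)$ in $\RR^d$ are \emph{equivalent} if $\norm{p(u)-p(v)}=\norm{q(u)-q(v)}$ for all $uv\in E$. They are \emph{congruent} if this holds for all $u,v\in V$, in which case $q=\varphi\circ p$ for an isometry $\varphi$ of $\RR^d$. We let $\loss(G,p)$ denote the number of vertices outside a largest reconstructible set. We call $U\subseteq V$ a \emph{globally rigid set} if $(G[U],p|_U)$ is globally rigid in $\RR^d$. Such a set is clearly reconstructible.

A \emph{flat} is an affine subspace of $\RR^d$, possibly empty. We say that a flat \emph{misses} the vertex $v$ if it does not contain $p(v)$. Every flat that misses $v$ lies in a hyperplane that misses $v$.

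Let $X\subseteq V$, and let $H$ be a hyperplane that contains $p(N(X))$. The \emph{partial reflection} of $X$ in $H$ replaces the points $p(v)$, $v\in X$, by their mirror images in $H$, and leaves the other points in place. If $f$ is the signed distance from $H$, then for $u\in X$ and $v\notin X$ the squared distance between $u$ and $v$ increases by $4f(p(u))f(p(v))$. This gives the following.

\begin{lemma}\label{lemma:reflection}
The partial reflection of $X$ in $H$ yields an equivalent framework. It changes the distance between $u\in X$ and $v\notin X$ if and only if $H$ misses both $u$ and $v$.
\end{lemma}

The next observation is a local converse: relative to the vertices that stay in place, every moving vertex is reflected.

\begin{lemma}\label{lemma:mirror}
Let $(G,p)$ and $(G,q)$ be equivalent, and suppose that $q(v)\neq p(v)$. Then $q(v)$ is the mirror image of $p(v)$ in a hyperplane that misses $v$ and contains $p(w)$ for every neighbor $w$ of $v$ with $q(w)=p(w)$.
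\end{lemma}
\begin{proof}
Take the hyperplane of points equidistant from $p(v)$ and $q(v)$.
\end{proof}

We shall enlarge globally rigid sets by the standard operations of trilateration and gluing.

\begin{lemma}\label{lemma:gluing}
Let $U$ be a globally rigid set in $(G,p)$.
\begin{enumerate}
\item If $p(v)\in\aff p(N(v)\cap U)$, then $U\cup\{v\}$ is a globally rigid set.
\item If $U'$ is a globally rigid set and $p(U')\subseteq\aff p(U\cap U')$, then $U\cup U'$ is a globally rigid set.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q$ give an equivalent framework on the larger set. After applying an isometry we may assume that $q=p$ on $U$. In case \textit{(a)}, Lemma \ref{lemma:mirror} gives $q(v)=p(v)$. In case \textit{(b)}, we have $q=\varphi\circ p$ on $U'$ for some isometry $\varphi$. Since $\varphi$ is affine and fixes each point of $p(U\cap U')$, it fixes each point of $p(U')$.
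\end{proof}

\subsection{Layers and random subsets}\label{subsection:layers}

Let $(z_v)_{v\in V}$ be a finite family of nonzero vectors in $\RR^r$. We partition $V$ into \emph{layers} $I_1,I_2,\ldots$ by letting $I_j$ be a maximal subset of $V-(I_1\cup\dots\cup I_{j-1})$ whose vectors are linearly independent. The layers are eventually empty, and their spans form a decreasing chain. Bases contained in the family are called \emph{disjoint} if their index sets are disjoint.

The layers of a configuration $p$ are those of the vectors $\hat p(v)=(p(v),1)\in\RR^{d+1}$. They have at most $d+1$ vertices each, and
\begin{equation}\label{eq:layers}
\text{a flat that misses a vertex of $I_j$ misses a vertex in each of $I_1,\ldots,I_j$.}
\end{equation}

The next two lemmas are elementary, and are proved in the Appendix. Similar statements are familiar from random sampling in matroids, see \cite{Karger}.

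\begin{lemma}\label{lemma:trimming}
Let $N\geq1$ be an integer. From any finite family of nonzero vectors in $\RR^r$ we can delete at most $r^2N$ members so that the remaining family is either empty or contains $N$ disjoint bases of its span.
\end{lemma}

For an integer $\mu\geq0$, put $b(\mu,\rho)=\PP(\Bin(\mu,\rho)\leq d)$.

\begin{lemma}\label{lemma:sampling}
Let $p$ be a configuration, $v\in V$ and $A\subseteq V$. Suppose that every flat that misses $v$ misses at least $\mu$ vertices of $A$. Let $R$ contain each vertex of $A$ independently with probability $\rho$. Then $\PP(p(v)\notin\aff p(R))\leq b(\mu,\rho)$. Moreover,
\begin{equation}\label{eq:binomial}
b(\mu,\rho)\leq(d+1)(1+\rho\mu)^de^{-\rho(\mu-d)},
\end{equation}
and for $0<\rho\leq1$ and every integer $N\geq0$ we have
\begin{equation}\label{eq:sum}
\sum_{j\geq N}b(\lceil j/2\rceil,\rho)\leq\frac{5\cdot2^d}{\rho}\,e^{-\rho N/4}.
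\end{equation}
\end{lemma}

\subsection{Holes and random graphs}

A \emph{hole of size $s$} in $G$ is a pair of disjoint sets of $s$ vertices each, with no edge between them. Thus $h(G)$ is the largest size of a hole. It is zero if and only if $G$ is complete, and it does not increase when we pass to an induced subgraph. The union bound gives
\begin{equation}\label{eq:holes}
\PP\big(h(G(n,\rho))\geq s\big)\leq\min\Big\{3^n,\binom ns^2\Big\}\,e^{-\rho s^2}.
\end{equation}

In the \emph{random graph process} on $V$, the vertex pairs receive independent uniform labels from $[0,1]$, and $G_\rho$ consists of the pairs whose label is at most $\rho$. Thus $G_\rho$ is distributed as $G(n,\rho)$. An event holds \emph{with high probability} if its probability tends to one. We shall use the following classical facts, see \cite{Bollobas,JLR}.

\begin{theorem}\label{theorem:classical}
Each of the following holds with high probability as $n\to\infty$.
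\begin{enumerate}
\item If $n\rho-\log n\to-\infty$, then $G(n,\rho)$ has an isolated vertex.
\item The minimum degree of $G(n,2(\log n)/n)$ is at least $d+1$.
\item If $n\rho\to\infty$ and $\rho\leq1/2$, then $G(n,\rho)$ has an independent set of size $\Omega(\log(n\rho)/\rho)$.
\item If $n\rho\leq c$ for a constant $c$, then $G(n,\rho)$ has $\Omega_c(n)$ isolated vertices. If $c<1$, then all of its components have $O_c(\log n)$ vertices.
\end{enumerate}
\end{theorem}

\section{Holes and partial reflections}\label{section:holes}

In this section there is no randomness. We first show that if $G$ has no large hole, then any two equivalent frameworks agree outside a small set. This set depends on both frameworks, so in a second step we use Lemma \ref{lemma:mirror} to find one set that works for all frameworks equivalent to a given one.

Put $r=2d+2$. Fix an integer $M$ such that the unit sphere of $\RR^r$ can be partitioned into $M$ sets of diameter less than $1/(2\sqrt r)$, and put $K=r^2(M+4)$.

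\subsection{Nonvanishing rectangles}

Both steps rest on the following lemma. It is closely related to the theorems on complete bipartite subgraphs of semialgebraic graphs in \cite{APPRS,FGLNP}. We give a direct proof, which uses an approximate form of the radial isotropic position of Barthe \cite{Barthe} and Forster \cite{Forster}.

\begin{lemma}\label{lemma:rectangle}
Let $Z$ be a real vector space with $1\leq\dim Z\leq r$, and let $s\geq1$ be an integer. Let $(z_w)_{w\in A}$ be a union of $4s$ disjoint bases of $Z$, and let $(f_v)_{v\in B}$ be nonzero linear functionals on $Z$, where $|B|\geq Ms$. Then there are sets $A'\subseteq A$ and $B'\subseteq B$ of size $s$ such that $f_v(z_w)\neq0$ for all $v\in B'$ and $w\in A'$.
\end{lemma}
\begin{proof}
Identify $Z$ with $\RR^k$, so that $|A|=4sk$. For a linear map $T$ of determinant one, let
\[\Phi(T)=\sum_{w\in A}\log\norm{Tz_w}.\]
Hadamard's inequality, applied to each of the bases, shows that $\Phi$ is bounded from below. Fix $T$ with $\Phi(T)\leq\inf\Phi+s/5$, and put $a_w=Tz_w/\norm{Tz_w}$.

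Let $u$ be a unit vector, and let $T_u$ be the linear map that multiplies $u$ by $\sqrt2$ and fixes $u^\perp$. The map $2^{-1/(2k)}T_uT$ has determinant one, so
\[-\frac s5\leq\Phi\big(2^{-1/(2k)}T_uT\big)-\Phi(T)=\frac12\sum_{w\in A}\log\big(1+\ip{a_w}{u}^2\big)-2s\log2.\]
Using $\log(1+x)\leq x$ we obtain
\[\sum_{w\in A}\ip{a_w}{u}^2\geq4s\log2-\frac{2s}5>2s.\]
The terms smaller than $1/(4r)$ contribute at most $s$ to this sum, and every term is at most one. Hence for every unit vector $u$ there are at least $s$ indices $w$ with $|\ip{a_w}{u}|\geq1/(2\sqrt r)$.

Each $f_v$ is a nonzero multiple of $z\mapsto\ip{Tz}{u_v}$ for some unit vector $u_v$. By the choice of $M$, there is a set $B'\subseteq B$ of size $s$ such that the vectors $u_v$, $v\in B'$, are at distance less than $1/(2\sqrt r)$ from each other. Let $u$ be one of them, and let $A'$ consist of $s$ indices $w$ with $|\ip{a_w}{u}|\geq1/(2\sqrt r)$. For $v\in B'$ and $w\in A'$ we have $|\ip{a_w}{u_v}|\geq|\ip{a_w}{u}|-\norm{u-u_v}>0$, as required.
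\end{proof}

\subsection{Pairs of equivalent frameworks}

\begin{lemma}\label{lemma:stability}
Let $s>h(G)$ be an integer, and let $(G,p)$ and $(G,q)$ be equivalent frameworks in $\RR^d$. Then there is an isometry $\varphi$ such that $\varphi(q(v))=p(v)$ for all but at most $Ks$ vertices $v$.
\end{lemma}
\begin{proof}
For $v\in V$ let
\[z_v=\big(p(v),\,q(v),\,1,\,\norm{p(v)}^2-\norm{q(v)}^2\big)\in\RR^r,\]
and define a symmetric bilinear form on $\RR^r=\RR^d\times\RR^d\times\RR\times\RR$ by
\[\beta\big((x,y,a,c),(x',y',a',c')\big)=ac'+a'c-2\ip{x}{x'}+2\ip{y}{y'}.\]
Then
\[\beta(z_v,z_w)=\norm{p(v)-p(w)}^2-\norm{q(v)-q(w)}^2,\]
and in particular $\beta(z_v,z_w)=0$ whenever $vw$ is an edge.

Apply Lemma \ref{lemma:trimming} to the vectors $z_v$ with $N=(M+4)s$, and let $V'$ be the set of remaining vertices. We have $|V-V'|\leq Ks$, so we may assume that $V'$ is nonempty. Let $Z$ be the span of the vectors $z_v$, $v\in V'$. It suffices to show that $\beta$ vanishes on $Z\times Z$, for then $p$ and $q$ are congruent on $V'$.

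Suppose that it does not. Then every basis of $Z$ contains a vector $z$ for which the functional $\beta(z,\cdot)$ is nonzero on $Z$. Choose such a vector $z_v$ from each of $Ms$ of our disjoint bases, let $B$ be the set of chosen vertices, and put $f_v=\beta(z_v,\cdot)$. Let $A$ be the union of the other $4s$ bases. The sets $A'$ and $B'$ given by Lemma \ref{lemma:rectangle} form a hole of size $s$, a contradiction.
\end{proof}

\subsection{Loose sets}

We call a set $X\subseteq V$ \emph{loose} in $(G,p)$ if
\[p(v)\notin\aff p(N(v)-X)\qquad\text{for every }v\in X.\]
In other words, each vertex of $X$ could be moved by a partial reflection if the other vertices of $X$ were deleted. A vertex $v$ is \emph{loose} if $\{v\}$ is loose. By Lemma \ref{lemma:mirror}, the set of vertices on which an equivalent framework differs from $(G,p)$ is always loose.

\begin{theorem}\label{theorem:deterministic}
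There is an integer $C_1=C_1(d)\geq2$ with the following property. Let $G=(V,E)$ be a graph and let $s>h(G)$ be an integer. Then every framework $(G,p)$ in $\RR^d$ has a globally rigid set $U$ with $|V-U|\leq C_1s$.
\end{theorem}
\begin{proof}
Put $C_1=(d+1)^2(2K+4)+K$. Apply Lemma \ref{lemma:trimming} to the vectors $\hat p(v)$ with $N=(2K+4)s$, and delete the corresponding vertices from $G$. There are at most $(C_1-K)s$ of them, and we are done if nothing remains. Hence we may assume that the vectors $\hat p(v)$, $v\in V$, contain $(2K+4)s$ disjoint bases of their span $Z$, provided that we find a globally rigid set that omits at most $Ks$ further vertices.

We claim that no loose set $X$ satisfies $Ks<|X|\leq2Ks$. Suppose that $X$ is such a set. For each $v\in X$ there is a linear functional $f_v$ on $Z$ with $f_v(\hat p(v))\neq0$ and $f_v(\hat p(w))=0$ for all $w\in N(v)-X$. At least $4s$ of the disjoint bases avoid $X$, and $|X|\geq Ms$. Thus Lemma \ref{lemma:rectangle} gives sets $A'\subseteq V-X$ and $B'\subseteq X$ of size $s$ such that $f_v(\hat p(w))\neq0$ for all $v\in B'$ and $w\in A'$. These sets form a hole of size $s$. This contradiction proves the claim.

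Now let $X$ be a largest set among the loose sets of size at most $Ks$; note that the empty set is loose. We show that $U=V-X$ is a globally rigid set. Let $(G[U],q)$ be equivalent to $(G[U],p|_U)$. By Lemma \ref{lemma:stability}, applied to $G[U]$, we may assume that $Y=\{v\in U:q(v)\neq p(v)\}$ has at most $Ks$ vertices. For $v\in Y$, Lemma \ref{lemma:mirror} gives
\[p(v)\notin\aff p\big(N(v)-(X\cup Y)\big).\]
The same holds for $v\in X$, since $X$ is loose. Hence $X\cup Y$ is a loose set of size at most $2Ks$. By the claim its size is at most $Ks$, so the choice of $X$ implies that $Y$ is empty. Thus $q=p|_U$, as desired.
\end{proof}

It follows that for every graph, the worst configuration does at most a constant factor more harm than a single partial reflection.

\begin{corollary}\label{corollary:characterization}
For every graph $G=(V,E)$ we have
\[h(G)\leq\max_{p:V\to\RR^d}\loss(G,p)\leq2C_1h(G).\]
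If $d\geq2$, then the same bounds hold when the maximum is taken over injective configurations.
\end{corollary}
\begin{proof}
The statement is trivial if $G$ is complete. Otherwise the upper bound follows from Theorem \ref{theorem:deterministic} with $s=2h(G)$. For the lower bound, let $(A,B)$ be a hole of size $h(G)$. Place the vertices of $A\cup B$ outside a hyperplane $H$ and all other vertices in $H$, which can be done injectively if $d\geq2$. By Lemma \ref{lemma:reflection}, the partial reflection of $A$ in $H$ changes every distance between $A$ and $B$. Hence every reconstructible set is disjoint from $A$ or from $B$.
\end{proof}

\section{Random graphs and global rigidity}\label{section:random}

\subsection{Reconstructing almost all of the points}

We start with the setting in which the configuration may depend on the graph.

\begin{corollary}\label{corollary:uniform}
Let $n\rho\to\infty$ and $\rho\leq1/2$. With high probability $G=G(n,\rho)$ satisfies
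\[\max_{p:V\to\RR^d}\loss(G,p)=\Theta\Big(\frac{\log(n\rho)}{\rho}\Big)=o(n).\]
\end{corollary}
\begin{proof}
Let $s=\lceil4\log(n\rho)/\rho\rceil$. For large $n$ we have $en/s\leq n\rho$, so by \eqref{eq:holes} the probability of $h(G)\geq s$ is at most $(n\rho)^{2s}e^{-\rho s^2}\leq(n\rho)^{-2s}=o(1)$. On the other hand, splitting an independent set in two shows, by Theorem \ref{theorem:classical}\textit{(c)}, that $h(G)=\Omega(\log(n\rho)/\rho)$ with high probability. Now apply Corollary \ref{corollary:characterization}.
\end{proof}

For a fixed configuration the logarithmic factor can be removed. We apply Theorem \ref{theorem:deterministic} to the first $O(1/\rho)$ layers only, and add the other vertices by trilateration.

\begin{theorem}\label{theorem:almostall}
There is an integer $C=C(d)$ with the following property. Let $p:V\to\RR^d$ be any configuration, let $0<\rho\leq1$, and let $s\geq C/\rho$ be an integer. With probability at least $1-2e^{-s}$, the framework $(G_\rho,p)$ has a globally rigid set that omits at most $Cs$ vertices. In particular, $\EE\loss(G_\rho,p)=O(1/\rho)$.
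\end{theorem}
\begin{proof}
Let $C=\max\{8(d+1)C_1+1,\,10(d+1)2^d\}$ and $N=4C_1s$. Let $I_1,I_2,\ldots$ be the layers of $p$, and put $S=I_1\cup\dots\cup I_N$. By \eqref{eq:holes},
\[\PP\big(h(G_\rho[S])\geq s\big)\leq3^{(d+1)N}e^{-\rho s^2}\leq e^{8(d+1)C_1s-Cs}\leq e^{-s}.\]
Expose $G_\rho[S]$, and suppose that it has no hole of size $s$. By Theorem \ref{theorem:deterministic} there is a globally rigid set $U\subseteq S$ with $|S-U|\leq C_1s=N/4$.

We now go through the vertices outside $S$ one at a time, in the order of their layers. When we reach a vertex $v\in I_{j+1}$, where $j\geq N$, we expose the pairs between $v$ and $I_1\cup\dots\cup I_j$. If $p(v)$ lies in the affine hull of the neighbors of $v$ in $U$ found in this way, then we add $v$ to $U$. Otherwise we \emph{reject} $v$. By Lemma \ref{lemma:gluing}\textit{(a)}, $U$ remains a globally rigid set. We stop early if $N/4$ vertices have been rejected.

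If we reach $v\in I_{j+1}$, then at least $j-N/2\geq j/2$ of the layers $I_1,\ldots,I_j$ are contained in $U$. By \eqref{eq:layers} and Lemma \ref{lemma:sampling}, the probability that $v$ is rejected, conditioned on everything exposed earlier, is at most $\pi_v=b(\lceil j/2\rceil,\rho)$. By \eqref{eq:sum},
\[\sum_{v\notin S}\pi_v\leq\frac{5(d+1)2^d}{\rho}\leq\frac s2.\]
Let $J$ be the number of rejected vertices. Taking conditional expectations one vertex at a time, we obtain
\[\EE e^J\leq\prod_{v\notin S}\big(1+(e-1)\pi_v\big)\leq e^s.\]
Hence $\PP(J\geq N/4)\leq e^{s-C_1s}\leq e^{-s}$. If $J<N/4$, then we go through all of the vertices, and the final set $U$ omits at most $N/2\leq Cs$ of them. The bound on the expectation follows by summing over $s$.
\end{proof}

The order $1/\rho$ is best possible, even for distinct points when $d\geq2$. Indeed, let $k=\lfloor1/(2\rho)\rfloor\leq n$, and place exactly $k$ vertices outside a hyperplane. By Lemma \ref{lemma:reflection}, a reconstructible set meets at most one component of the subgraph induced by these $k$ vertices. The expected number of edges of this subgraph is at most $k/4$, so the expected size of its largest component is at most $k/4+1$. Thus $\EE\loss(G_\rho,p)\geq3k/4-1$.

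We can now answer the question of \cite{GIMPS}.

\begin{corollary}\label{corollary:threshold}
For each $n$, let $p_n$ be a configuration of $n$ vertices in $\RR^d$, and consider the framework $(G(n,\rho),p_n)$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is a constant $c=c(d,\varepsilon)$ such that if $\rho\geq c/n$, then with high probability some reconstructible set has at least $(1-\varepsilon)n$ vertices.
\item If $\rho\leq c/n$ for a constant $c<1$, then with high probability every reconstructible set has $O_c(\log n)$ vertices.
\item There is a reconstructible set of size $n-o(n)$ with high probability if and only if $n\rho\to\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
For \textit{(a)}, apply Theorem \ref{theorem:almostall} with $s=\lfloor\varepsilon n/C\rfloor$ and $c=2C^2/\varepsilon$. This also gives sufficiency in \textit{(c)}. The components of a graph can be translated independently, so every reconstructible set lies in one component. Hence \textit{(b)} and necessity in \textit{(c)} follow from Theorem \ref{theorem:classical}\textit{(d)}, where for the latter we pass to a subsequence on which $n\rho$ is bounded.
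\end{proof}

\subsection{Reconstructing all of the points}

For a nonconstant configuration $p$, let $m(p)$ be the least positive number of vertices missed by a hyperplane. Thus a flat that misses some vertex misses at least $m(p)$ vertices. If $m(p)\geq2$, then by Lemma \ref{lemma:reflection} a framework $(G,p)$ with a loose vertex is not globally rigid. The same lemma shows that in a globally rigid framework the vertices missed by a hyperplane induce a connected subgraph. In particular, if $m(p)\geq2$ stays bounded, then with high probability global rigidity fails whenever $\rho\to0$. The next theorem deals with all configurations for which $m(p)$ is large. Note that $n$ may be arbitrarily large compared to $m(p)$.

\begin{theorem}\label{theorem:hitting}
Let $p:V\to\RR^d$ be a nonconstant configuration, let $m=m(p)$, and let $\omega=\omega(m)$ tend to infinity. With probability tending to one as $m\to\infty$, uniformly in $V$ and $p$, the random graph process on $V$ has the following properties.
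\begin{enumerate}
\item For all $\rho\geq0.9(\log m)/m$, every framework equivalent to $(G_\rho,p)$ is congruent to one obtained from $(G_\rho,p)$ by partial reflections of single, pairwise nonadjacent, loose vertices.
\item For all $\rho\in[0,1]$, the framework $(G_\rho,p)$ is globally rigid if and only if it has no loose vertex.
\item The first time $\tau$ at which the framework is globally rigid satisfies
\[\log m-\omega\leq m\tau\leq\log m+d\log\log m+\omega.\]
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\rho_0=0.9(\log m)/m$ and $\rho_1=2(\log m)/m$. We may assume that $\omega\leq\log\log m$. Most of the proof is devoted to showing that with high probability there is a set $L\subseteq V$ such that
\begin{equation}\label{eq:structure}\tag{$*$}
V-L\text{ is a globally rigid set in }(G_{\rho_0},p),\text{ and $L$ is independent in }G_{\rho_1}.
\end{equation}

Let $I_1,I_2,\ldots$ be the layers of $p$, and let $W=I_1\cup\dots\cup I_{8m}$. Then $|W|=O(m)$, and
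\begin{equation}\label{eq:W}
\text{a flat that misses a vertex of $V$ misses at least $m$ vertices of $W$.}
\end{equation}
This follows from \eqref{eq:layers} if the flat misses a vertex outside $W$, and from the definition of $m$ otherwise.

Put $s=\lceil C/\rho_0\rceil$ and $t=Cs+2$. Both are of order $m/\log m$. Let us call a set $U\subseteq W$ \emph{large} if it is a globally rigid set in $(G_{\rho_0},p)$ and $|W-U|\leq t$. By Theorem \ref{theorem:almostall}, a large set exists with high probability. If $U$ and $U'$ are large, then $U\cap U'$ omits at most $2t<m$ vertices of $W$, so $p(V)\subseteq\aff p(U\cap U')$ by \eqref{eq:W}. Hence $U\cup U'$ is large, by Lemma \ref{lemma:gluing}\textit{(b)}. Let $L$ consist of the vertices of $W$ that belong to no large set. We have shown that $W-L$ is large with high probability.

Next we show that $L$ is independent in $G_{\rho_1}$. Fix distinct vertices $v,w\in W$, and expose $G_{\rho_0}[W-\{v,w\}]$. By Theorem \ref{theorem:almostall}, with probability at least $1-2e^{-s}$ we find a large set $U\subseteq W-\{v,w\}$. Now expose the pairs between $\{v,w\}$ and $U$. If $v\in L$, then by Lemma \ref{lemma:gluing}\textit{(a)} the point $p(v)$ is not in the affine hull of the neighbors of $v$ in $U$. By \eqref{eq:W} and Lemma \ref{lemma:sampling}, the latter event has probability at most
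\[b(m-t,\rho_0)\leq m^{-0.9+o(1)}.\]
The same holds for $w$, independently. We have not yet looked at the label of the pair $vw$. Therefore
\[\PP\big(v,w\in L\text{ and }vw\in E(G_{\rho_1})\big)\leq\rho_1\big(m^{-1.8+o(1)}+2e^{-s}\big)=m^{-2.8+o(1)}.\]
There are $O(m^2)$ pairs in $W$, so with high probability $L$ is independent in $G_{\rho_1}$.

We now add the vertices outside $W$. Expose $G_{\rho_0}[W]$, which determines $L$, and suppose that $W-L$ is large. Let $v\in I_{j+1}$, where $j\geq8m$. At least $j-t\geq j/2$ of the layers $I_1,\ldots,I_j$ avoid $L$. By \eqref{eq:layers} and Lemma \ref{lemma:sampling}, the probability that $p(v)$ is not in the affine hull of the neighbors of $v$ in $(I_1\cup\dots\cup I_j)-L$ at time $\rho_0$ is at most $b(\lceil j/2\rceil,\rho_0)$. By \eqref{eq:sum}, the sum of these probabilities over all $v\notin W$ is
\[O\big(\rho_0^{-1}e^{-2\rho_0m}\big)=O(m^{-0.8}).\]
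Hence with high probability all of these vertices can be added to $W-L$, layer by layer, by Lemma \ref{lemma:gluing}\textit{(a)}. This proves \eqref{eq:structure}. It also shows that with high probability no vertex outside $W$ is loose at time $\rho_0$.

A vertex that is not loose does not become loose when edges are added. Let $\tau'$ be the first time at which there is no loose vertex, and put
\[\rho_-=\frac{\log m-\omega}{m},\qquad\rho_+=\frac{\log m+d\log\log m+\omega}{m}.\]
For large $m$ we have $\rho_0\leq\rho_-\leq\rho_+\leq\rho_1$. Consider a hyperplane that misses exactly $m$ vertices. By Theorem \ref{theorem:classical}\textit{(a)}, with high probability the subgraph of $G_{\rho_-}$ induced by these vertices has an isolated vertex, and such a vertex is loose. On the other hand, by Lemma \ref{lemma:sampling} with $A=V-\{v\}$, a given vertex $v\in W$ is loose at time $\rho_+$ with probability at most
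\[b(m-1,\rho_+)=O\big((\log m)^de^{-m\rho_+}\big)=O(e^{-\omega}/m).\]
Since $|W|=O(m)$, we conclude that $\rho_-\leq\tau'\leq\rho_+$ with high probability.

Suppose that these inequalities and \eqref{eq:structure} hold. Let $\rho_0\leq\rho\leq\rho_1$, and let $(G_\rho,q)$ be equivalent to $(G_\rho,p)$. After applying an isometry we may assume that $q=p$ on $V-L$. As $L$ is independent, Lemma \ref{lemma:mirror} shows that each vertex $v$ with $q(v)\neq p(v)$ is loose, and is moved by a partial reflection of $\{v\}$. None of these reflections moves a neighbor of a vertex of $L$, so they can be performed one after the other. This proves \textit{(a)} for $\rho\leq\rho_1$. In particular, $(G_{\tau'},p)$ is globally rigid, and hence so is $(G_\rho,p)$ for all $\rho\geq\tau'$. This proves the rest of \textit{(a)}. For $\rho<\tau'$ there is a loose vertex, so $(G_\rho,p)$ is not globally rigid. Thus $\tau=\tau'$, and \textit{(b)} and \textit{(c)} follow.
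\end{proof}

\subsection{General position}

A configuration is in \emph{general position} if any $d+1$ or fewer vertices are mapped to affinely independent points. In this case $m(p)=n-d$ for $n>d$, and a vertex is loose if and only if its degree is at most $d$. Thus the hitting time in Theorem \ref{theorem:hitting} does not depend on $p$. We show that the exceptional event can be chosen independently of $p$ as well.

\begin{theorem}\label{theorem:generalposition}
Let $\tau$ be the first time at which the random graph process on $n$ vertices has minimum degree $d+1$. With high probability, $(G_\tau,p)$ is globally rigid for every configuration $p:V\to\RR^d$ in general position.
\end{theorem}
\begin{proof}
Put $\rho_0=0.9(\log n)/n$, $\rho_1=2(\log n)/n$ and $s=\lfloor n/(10K)\rfloor$. By Theorem \ref{theorem:classical} and \eqref{eq:holes}, with high probability $\rho_0\leq\tau\leq\rho_1$ and $h(G_{\rho_0})<s$. Suppose that this is the case, and that $(G_\tau,q)$ is equivalent but not congruent to a framework $(G_\tau,p)$ in general position. By Lemma \ref{lemma:stability} we may assume that the nonempty set $Y=\{v:q(v)\neq p(v)\}$ has at most $n/10$ vertices. A hyperplane contains at most $d$ of the points, so by Lemma \ref{lemma:mirror} each vertex of $Y$ has at most $d$ neighbors outside $Y$.

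Let $X$ be the vertex set of a component of $G_\tau[Y]$. Since the minimum degree of $G_\tau$ is $d+1$, we have $2\leq|X|\leq n/10$. Moreover, $G_{\rho_1}[X]$ is connected, and in $G_{\rho_0}$ each vertex of $X$ has at most $d$ neighbors outside $X$. These properties do not refer to $p$, and it remains to show that with high probability no set has them.

For a fixed set $X$, the connectivity condition and the $|X|$ degree conditions depend on disjoint sets of vertex pairs. By \eqref{eq:binomial}, each degree condition has probability at most $\pi=b(\lceil0.9n\rceil,\rho_0)\leq n^{-0.81+o(1)}$. Counting spanning trees by Cayley's formula, we find that the expected number of sets $X$ with these properties is at most
\[\sum_{k\geq2}\binom nkk^{k-2}\rho_1^{k-1}\pi^k\leq\frac1{\rho_1}\sum_{k\geq2}(en\rho_1\pi)^k\leq n^{-0.62+o(1)}.\qedhere\]
\end{proof}

\section{Concluding remarks}\label{section:concluding}

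\subsection{The constants}

Corollary \ref{corollary:threshold} determines the threshold for a reconstructible set of linear size up to a factor that depends on $d$. For distinct points on a line the threshold is exactly $1/n$ \cite{Portier}. For $d\geq2$ we do not know the best constant, nor which configurations are the hardest to reconstruct.

\begin{question}
Suppose that $G(n,c/n)$ has, with high probability, a reconstructible set of linear size in generic configurations in $\RR^d$. Does the same hold in every configuration and for every constant $c'>c$?
\end{question}

We have not tried to optimize the dependence on $d$. Our constants are of the form $e^{O(d\log d)}$, because of the partition of the sphere in Lemma \ref{lemma:rectangle}. It would be interesting to know whether the expected loss in Theorem \ref{theorem:almostall} is at most an absolute constant times $d/\rho$.

\subsection{Algorithmic aspects}

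The distances to be measured need not be chosen at random. If $G$ is $k$-regular and its nontrivial adjacency eigenvalues are at most $\lambda$ in absolute value, then the expander mixing lemma gives $h(G)\leq\lambda n/k$. By Corollary \ref{corollary:characterization}, explicit expanders therefore provide lists of $O_{d,\varepsilon}(n)$ pairs whose distances determine all but $\varepsilon n$ points of every configuration in $\RR^d$.

Our results concern uniqueness, and do not provide an efficient way of finding the points. In the proof of Theorem \ref{theorem:almostall}, the vertices outside the first $O(1/\rho)$ layers are located by trilateration, but the initial globally rigid set is obtained by an existence argument. We leave open whether almost all of an arbitrary configuration can be computed in polynomial time when $\rho$ is a large constant multiple of $1/n$.

\appendix
\section*{Appendix: Proofs for Section \ref{subsection:layers}}

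\begin{proof}[Proof of Lemma \ref{lemma:trimming}]
Group the layers into consecutive blocks of $N$ layers each. The sizes of the layers form a nonincreasing sequence in $\{0,\ldots,r\}$, which decreases at most $r$ times. Hence in one of the first $r+1$ blocks all layers have the same size, and thus the same span. Delete the members of the earlier blocks; there are at most $r\cdot N\cdot r$ of them. If the common size is zero, then nothing remains. Otherwise the $N$ layers of the chosen block are disjoint bases of the span of the remaining family.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:sampling}]
Start with the empty flat $F$. As long as $F$ misses $v$ and fewer than $\mu$ vertices have been tested, there is an untested vertex $w\in A$ that is missed by $F$. Test whether $w\in R$, and if so, replace $F$ by $\aff(F\cup\{p(w)\})$. If the procedure ends after fewer than $\mu$ tests, then add independent dummy tests with success probability $\rho$ to make their number $\mu$. The total number of successes has distribution $\Bin(\mu,\rho)$. If $p(v)\notin\aff p(R)$, then there are no dummy tests, and the final flat has dimension at most $d-1$. Each success raises the dimension by one, starting from $-1$, so in this case there are at most $d$ successes. This proves the first assertion.

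Inequality \eqref{eq:binomial} follows from $\PP(\Bin(\mu,\rho)=i)\leq(\rho\mu)^ie^{-\rho(\mu-d)}$ for $0\leq i\leq d$. Finally, Markov's inequality gives
\[b(\mu,\rho)\leq2^d\,\EE\,2^{-\Bin(\mu,\rho)}=2^d(1-\rho/2)^\mu\leq2^de^{-\rho\mu/2}.\]
Thus the left-hand side of \eqref{eq:sum} is at most $2^de^{-\rho N/4}/(1-e^{-\rho/4})$, and $1-e^{-\rho/4}\geq\rho/5$ for $0<\rho\leq1$.
\end{proof}

\end{document}
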